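\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vl}{\vec{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\defeq}{\overset{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

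\title{Word Measures on Wreath Products:\\ Decay Faster than One over the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a word in a free group, of primitivity rank $\pi(w)$, let $G$ be a compact group, and let $\chi$ be a non-trivial stable irreducible character of $G\wr S_n$. We prove that if $\pi(w)\ge 3$, then the expectation of $\chi$ under the $w$-measure is
$O\big(n^{3-\pi(w)}\dim(\chi)^{-1-2/|w|^2}\big)$.
Hence one exponent larger than $1$ works for all these characters if and only if $\pi(w)\ge3$. This is new already for $S_n$. For every value of $\pi(w)\ge 3$, the term $2/|w|^2$ is optimal up to an absolute constant. The proof combines a cancellation that takes place in a subgroup of rank two with a quantitative form of the dependence theorem of Louder and Wilton.
\end{abstract}

\tableofcontents

\section{Introduction}

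This paper concerns the rate at which the Fourier coefficients of a word measure on $G\wr S_n$ tend to zero. We strengthen the main theorem of Shomroni \cite{Sho23} to a bound that beats one over the dimension by a fixed power. We then show that the gain has the best possible order.

Throughout, $G$ is a compact group, $\hat G$ is its set of irreducible characters, and $\one$ is the trivial character. We write $[n]=\{1,\dots,n\}$ and $G_n\defeq G\wr S_n=G^n\rtimes S_n$. Asymptotic notation refers to $n\to\infty$, with all other data fixed.

\subsection*{What do we measure?}

Let $F_r$ be the free group of rank $r$. For $w\in F_r$ and a continuous function $f$ on a compact group, put
$\EX_w[f]\defeq\EX\big[f(w(g_1,\dots,g_r))\big]$, where the $g_i$ are independent and Haar-random. The \textbf{primitivity rank} of $w$ is
\[
\pi(w)\defeq\min\{\rk H:\ w\in H\le F_r,\ w\text{ belongs to no basis of }H\}.
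\]
It is $1$ for proper powers and $\infty$ for primitive words. A word with $\pi(w)\ge2$ is a \textbf{non-power}. Puder and Parzanchevski \cite[Theorem 1.8]{PP15} proved that, for non-primitive $w$, the character $\mathrm{std}=\#\mathrm{fix}-1$ of $S_n$ satisfies
\begin{equation}\label{eq_PP}
\EX_w[\mathrm{std}]=\Theta\big(n^{1-\pi(w)}\big).
\end{equation}

\subsection*{Which characters are stable?}

The irreducible characters of $G_n$ are indexed by the maps from $\hat G$ to integer partitions whose sizes add up to $n$; see \cite[\S2]{PS25}. Fix such a map $\vl$ of total size $d$. Adding a first row of length $n-d$ to $\vl(\one)$ gives, for all large $n$, an irreducible character of $G_n$. This sequence $\chi$ is a \textbf{stable irreducible character} of \textbf{degree} $d$. Its dimension is $\Theta(n^d)$, and it is non-trivial when $d\ge1$.

\subsection*{Statement of the main result}

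Table~\ref{table_bounds} lists the known bounds for non-powers. There $s\pi(w)$ is Wilton's stable primitivity rank, which lies between $1$ and $\pi(w)-1$. The entry \cite{Sho23} is the theorem we set out to improve.

\begin{table}[ht!]
\centering
\begin{tabular}{||c|c|c|c||}
\hline
Paper & Group $G$ & Restriction & Bound on $\EX_w[\chi]$\\
\hline\hline
\cite{Sho25} & compact & $d=1$ & $n^{1-\pi(w)}$\\ \hline
\cite{HP23} & trivial & $d\ge2$ & $n^{-\pi(w)}$\\ \hline
\cite{Sho23} & finite & $d\ge2$ & $n^{-\pi(w)}$\\ \hline
\cite{Cas24} & trivial & none & $n^{-d}$\\ \hline
\cite{PS25} & compact & $\vl(\one)=\emptyset$ & $n^{-d\cdot s\pi(w)}$\\ \hline
\cite{TaS26} & trivial & $w\in F_r$ generic & $n^{-d(r-1)}$\\ \hline
This paper & compact & $\pi(w)\ge3$ & $n^{3-\pi(w)-d-2d/|w|^2}$\\ \hline
\end{tabular}
\caption{Bounds for stable irreducible characters of degree $d\ge 1$}
\label{table_bounds}
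\end{table}

\begin{theorem}[Main Result]\label{thm_main}
Let $w\in F_r$, let $G$ be a compact group, and let $\chi$ be a stable irreducible character of $G\wr S_n$ of degree $d\ge1$.
\begin{enumerate}
\item If $w$ is a non-power, then $\EX_w[\chi]=O\big(\dim(\chi)^{-1}\big)$.
\item If $3\le\pi(w)<\infty$, then
\[
\EX_w[\chi]=O\Big(n^{\,3-\pi(w)-d-\lceil 2d/|w|^2\rceil}\Big)
=O\Big(n^{3-\pi(w)}\cdot\dim(\chi)^{-1-2/|w|^2}\Big).
\]
\end{enumerate}
\end{theorem}

For primitive $w$ the expectation is zero. For $d=1$, part (2) matches \eqref{eq_PP}, and for $d\ge2$ the theorem contains the bound $O(n^{-\pi(w)})$ of \cite{Sho23}. Its main point is the term $2d/|w|^2$, which makes the saving over $1/\dim(\chi)$ a fixed power of the dimension. Since $\mathrm{std}$ is also a character of $G_n$, \eqref{eq_PP} gives a converse.

\begin{corollary}\label{cor_gap}
Let $w\in F_r$ and let $G$ be compact. There is $\varepsilon>0$ such that $\EX_w[\chi]=O(\dim(\chi)^{-1-\varepsilon})$ for all non-trivial stable irreducible characters $\chi$ of $G\wr S_n$ if and only if $\pi(w)\ge3$.
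\end{corollary}

\subsection*{Sharpness}

However large $\pi(w)$ is, the exponent $1+2/|w|^2$ can be improved only in the constant $2$. Let $C_3$ be the group of cube roots of unity.

\begin{theorem}\label{thm_sharp}
For every $k\ge3$ there are arbitrarily long cyclically reduced words $w\in F_k$ with $\pi(w)=k$, each having a non-trivial stable irreducible character $\chi$ of $C_3\wr S_n$ with
\[
\EX_w[\chi]=\Omega\Big(\dim(\chi)^{-1-600/|w|^2}\Big).
\]
\end{theorem}

We do not determine the best exponent for an individual word. Nor do we know whether Theorem~\ref{thm_sharp} holds with $S_n$ in place of $C_3\wr S_n$.

\subsection*{Related works}

Hanany and Puder \cite{HP23} conjectured that $\EX_w[\chi]=O(\dim(\chi)^{1-\pi(w)})$. For $S_n$, Ta Shma \cite{TaS26} proved this for generic words and disproved it in general. His method gives an exponent of at least $2$ for every word that has a $2$-alternating stacking. Puder and Shomroni \cite{PS23} proposed the exponent $s\pi(w)$ instead, and proved that bound when $\vl(\one)=\emptyset$ \cite{PS25}. This condition excludes all non-trivial characters of $S_n$.

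Louder and Wilton showed that $\pi(w)\ge3$ characterizes the one-relator groups with negative immersions \cite{LW22}, and that such groups have \emph{uniform} negative immersions \cite{LW24}. Correspondingly, $s\pi(w)>1$ when $\pi(w)\ge3$; see \cite[\S1]{TaS26}. So Corollary~\ref{cor_gap} is an analogue of uniform negative immersions for characters. For $S_n$ it is predicted by the Puder--Shomroni conjecture, which we neither use nor prove.

Several ingredients of the proof come from earlier work.
\begin{itemize}
\item Cassidy \cite{Cas24} used projections to discard graphs with an edge covered only once. He then applied the $w$-cycle theorem of \cite{LW17,HW16}. Part (1) of Theorem~\ref{thm_main} extends his bound by the same strategy.
\item Möbius inversion over the quotients of a word is due to \cite{PP15}.
\item Stackings are from \cite{LW17}. Part (1) of Lemma~\ref{lemma_MEL} is a variant of the dependence theorem of \cite{LW22}, and Step 5 of its proof is modelled on their up-down lemma.
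\item The optimal partitions in Section~\ref{section_MEL} are those of the Dilworth truncation, and the uncrossing argument for them is classical \cite{Nar97}. Shomroni \cite[\S2]{Sho26} reads them as quotient graphs and integrates their Euler characteristics, as we do in Step 2. That paper also contains a polymatroid form of the $w$-cycle theorem.
\end{itemize}
The additions made here are the cancellation in Proposition~\ref{prop_vanish}, an expansion compatible with it, the bound on mixed edges in Lemma~\ref{lemma_MEL}(2), and the examples.

\subsection*{Overview of the paper}

\begin{enumerate}
\item[Sec~\ref{section_reps}:] We realize stable characters in tensor powers and estimate two projections.
\item[Sec~\ref{section_diagrams}:] We define quotients, flats and diagrams, and state the Mixed-Edge Lemma.
\item[Sec~\ref{section_main}:] We deduce Theorem~\ref{thm_main} from the lemma.
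\item[Sec~\ref{section_sharp}:] We prove Theorem~\ref{thm_sharp}.
\item[Sec~\ref{section_MEL}:] We prove the Mixed-Edge Lemma.
\end{enumerate}

\section{Stable Representations and Levels}\label{section_reps}

Representations are unitary and finite-dimensional. For $I\subseteq[n]$, let $G_{\setminus I}\defeq G\wr\Sym([n]\setminus I)\le G_n$.

\begin{definition}
For a representation $M$ of $G_n$, let $M_{\le k}$ be the span of the vectors fixed by some $G_{\setminus I}$ with $|I|\le k$. We say that $M$ has \textbf{level} at most $k$ if $M=M_{\le k}$.
\end{definition}

The subspace $M_{\le k}$ is preserved by $G_n$ and by all equivariant operators, so it is a sum of isotypic components. Levels are unchanged by duality and are subadditive under tensor products.

Fix a stable irreducible character $\chi$ of degree $d\ge1$, given by $\vl$. Let $W$ be a representation of $G$ by real orthogonal matrices that contains $\one$ and every $\phi$ with $\vl(\phi)\ne\emptyset$. Then $G_n$ acts on $V\defeq\C^n\otimes W$ by real orthogonal matrices.

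\begin{lemma}\label{lemma_level}
For large $n$, the representation with character $\chi$ occurs in $V^{\otimes d}$ and does not have level at most $d-1$.
\end{lemma}

\begin{proof}
Put $d'=d-|\vl(\one)|$. The isotypic components of the restriction to $G^n$ are indexed by functions $[n]\to\hat G$ that are non-trivial at exactly $d'$ points. The vectors fixed by $G^{[n]\setminus I}$ form the components for which these points lie in $I$. On each such component, $\Sym([n]\setminus I)$ acts by a multiple of the restriction of the Specht module $(n-d,\vl(\one))$ of $S_{n-d'}$. By the branching rule, $G_{\setminus I}$ fixes a non-zero vector if and only if $|I|\ge d$.

For $I=[d]$, the fixed space is a $G^d$-module whose constituents occur in $W^{\otimes d}$. By Frobenius reciprocity, $\chi$ occurs in the representation induced from the module $W^{\otimes d}\boxtimes\one$ of $G^d\times G_{\setminus I}$. That representation is a summand of $V^{\otimes d}$.
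\end{proof}

\subsection*{Invariant tensors}

For a finite set $A$ we have $V^{\otimes A}=\bigoplus_I e_I\otimes W^{\otimes A}$, where $I$ runs over the \textbf{colorings} $A\to[n]$. The \textbf{kernel} of $I$ is the partition of $A$ into its fibers. For a partition $\sigma$ of $A$, put
\[
W_\sigma\defeq\bigotimes_{B\in\sigma}(W^{\otimes B})^G,\qquad
U^0_\sigma\defeq\Big(\sum_{I\text{ constant on each block}}e_I\Big)\otimes W_\sigma .
\]
The vectors of $U^0_\sigma$ are $G_n$-invariant.

\begin{lemma}\label{lemma_span}
\begin{enumerate}
\item An invariant vector supported on the colorings with kernel $\sigma$ lies in the sum of the $U^0_\tau$ over the coarsenings $\tau$ of $\sigma$.
\item The space $(V^{\otimes A})_{\le k}$ is spanned by the tensors $v\otimes u$ of the following form: $A=A_1\sqcup A_2$, the vector $v\in V^{\otimes A_1}$ is supported on one coloring with at most $k$ colors, and $u\in U^0_\sigma$ for a partition $\sigma$ of $A_2$. In particular, its dimension is $O(n^k)$.
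\end{enumerate}
\end{lemma}

\begin{proof}
(1) By $S_n$-invariance all these colorings have the same coefficient, and by $G^n$-invariance it lies in $W_\sigma$. Apply Möbius inversion in the lattice of partitions, noting that $W_\sigma\subseteq W_\tau$.

(2) Such a tensor is fixed by $G_{\setminus I}$, where $I$ is the set of colors of $v$. Conversely, split $V$ into the parts with colors in $I$ and outside $I$, and apply (1) to $G_{\setminus I}$. The fixed space of $G_{\setminus I}$ is then spanned by products of a vector colored by $I$ with factors $\sum_{i\notin I}e_i^{\otimes B}\otimes\xi_B$, where $\xi_B\in(W^{\otimes B})^G$. Write $\sum_{i\notin I}=\sum_{i\in[n]}-\sum_{i\in I}$ and expand.
\end{proof}

\subsection*{Two projections}

From now on $M\defeq V^{\otimes d}$, and $\varrho$ is the action of $G_n$ on $M$. Let $P$ be the orthogonal projection onto $(M_{\le d-1})^\perp$; it is a real symmetric matrix. Let $P_\chi$ be the orthogonal projection onto one irreducible summand with character $\chi$. By Lemma~\ref{lemma_level}, $P_\chi=PP_\chi P$. For an operator $Y$ and colorings $I,J$, we write $Y(I,J)$ for the corresponding matrix block.

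\begin{lemma}\label{lemma_entries}
\begin{enumerate}
\item Let $Y\in\{P,P_\chi\}$. Then $Y(I,J)=0$ unless $I$ and $J$ are injective. If they are injective and use $d+c$ colors together, then $\|Y(I,J)\|=O(n^{-c})$.
\item If $v\in M$ is supported on one injective coloring, then $\|(1-P)v\|=O(n^{-1/2})\|v\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A vector supported on a non-injective coloring lies in $M_{\le d-1}$, which gives the first claim. For the second, keep the common colors of $I$ and $J$, and split the other colors into two halves. Let the $c$ private colors of $I$ vary in the first half, and those of $J$ in the second. All the resulting pairs lie in one $S_n$-orbit. So $Y$ has an $m\times m$ array of blocks equal to $Y(I,J)$, with $m=\Theta(n^c)$. Hence $m\|Y(I,J)\|\le\|Y\|\le1$.

(2) For injective $I$, the blocks $(1-P)(I,I)$ are equal and positive semidefinite. There are $\Theta(n^d)$ of them, and their traces add up to at most $\dim M_{\le d-1}=O(n^{d-1})$.
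\end{proof}

\section{Quotients, Flats and Diagrams}\label{section_diagrams}

Fix a cyclically reduced non-power $w=x_1^{\varepsilon_1}\cdots x_L^{\varepsilon_L}$ with $L\ge2$, and discard the basis letters that do not occur in it. Graphs are directed and their edges are labeled. A graph is \textbf{folded} if no two edges with the same label have the same source or the same target. We write $\chi(\Gamma)$ for the Euler characteristic, and $\rk\Gamma=1-\chi(\Gamma)$ if $\Gamma$ is connected.

\subsection*{Quotients}

Let $C$ be the cycle that spells $w$. Its edges are the \textbf{positions}, and $E_b$ is the set of positions with label $b$.

\begin{definition}
A \textbf{quotient} $R$ is an equivalence relation on the positions, relating only equal labels, such that gluing the equivalent edges of $C$ gives a folded graph. This graph is also called $R$. Quotients are ordered by inclusion. We write $F(R)$ for the free group on the edges of $R$, and $w_R\in F(R)$ for the word traced by $C$.
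\end{definition}

By Stallings folding, every set of pairs of equally labeled positions lies in a smallest quotient. The \textbf{trivial} quotient is $C$ itself. The largest quotient has the classes $E_b$, and for it $w_R=w$.

\begin{fact}\label{fact_quotients}
\begin{enumerate}
\item If $R'\le R$ and $w_R$ is primitive, then so is $w_{R'}$.
\item $\pi(w)=\min\{\rk R:\ w_R\text{ is not primitive}\}$.
\item If $R$ has a class of size one, then $w_R$ is primitive. Otherwise $\rk R\ge2$.
\end{enumerate}
\end{fact}

\begin{proof}
A primitive element of a free group is primitive in every subgroup containing it. Since $\pi_1(R)$ is a free factor of $F(R)$, the word $w_R$ is primitive exactly when $w$ is primitive in $\pi_1(R)\le F_r$. Now (1) follows from $\pi_1(R')\le\pi_1(R)$, and we get ``$\le$'' in (2). If $w$ is non-primitive in $H$, relate two positions when the $w$-path at the base point of the Schreier graph of $H$ sends them to the same edge. This is a quotient $R$ with $\rk R\le\rk H$ and $w_R$ non-primitive, proving (2). For (3), a word in which some letter occurs once is primitive. A quotient of rank one is a cycle, and $w$ goes around it only once because $w$ is a non-power.
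\end{proof}

\begin{definition}
A \textbf{flat} is a quotient of rank $2$ with no class of size one. A \textbf{base quotient} is a maximal flat if flats exist, and is the trivial quotient otherwise.
\end{definition}

A flat attains equality in the $w$-cycle theorem, so it obstructs any direct improvement of the bound $1/\dim(\chi)$. Words of arbitrarily large primitivity rank can have flats, as in Section~\ref{section_sharp}. But if $\pi(w)\ge3$, then $w$ is primitive in every flat, and we will use this through the next lemma.

\begin{lemma}\label{lemma_basis}
Let $Q$ be a quotient of rank at most $2$ with $w_Q$ primitive. Then $F(Q)$ has a basis containing a conjugate $w'$ of $w_Q$, such that writing all the edges of $Q$ in this basis uses at most $L/2$ letters $w'^{\pm1}$ in total.
\end{lemma}

\begin{proof}
Choose a spanning tree. Its edges and the associated basis of $\pi_1(Q)$ form a basis of $F(Q)$. Each remaining edge is a product of tree edges and one element of the basis of $\pi_1(Q)$. So it suffices to rewrite this basis of $\pi_1(Q)$, in which $w_Q$ is a primitive word of length at most $L$. If $w_Q$ is conjugate to a letter or its inverse, one occurrence is enough.

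Otherwise the basis has two letters $a,c$. By a theorem of Nielsen, primitive elements of $F_2$ with the same exponent sums are conjugate; see \cite{OZ81}. So, after inverting letters, the exponent sums of $w_Q$ are positive and coprime. By Euclid's algorithm, the moves $(u,v)\mapsto(uv,v)$ and $(u,v)\mapsto(u,uv)$ lead from $(a,c)$ to a basis $(u,v)$ such that $uv$ has these exponent sums. Then $w'=uv$ is conjugate to $w_Q$, and $|u|+|v|\le L$.

At every stage, $a$ and $c$ can be written with at most $|v|$ letters $u^{\pm1}$ and at most $|u|$ letters $v^{\pm1}$ in total. Indeed, this holds at the start, and it is preserved by the substitutions $u=(uv)v^{-1}$ and $v=u^{-1}(uv)$. Finally, eliminate the longer of $u,v$ using $w'=uv$. This produces at most $\min(|u|,|v|)\le L/2$ letters $w'^{\pm1}$.
\end{proof}

\subsection*{Diagrams}

Let $Q$ be a flat or the trivial quotient. Let $X$ be obtained from the bouquet on the letters of $w$ by subdividing every petal into a directed path, and let $C_X\to X$ be the matching subdivision of $C$. For an edge $e$ in the petal $b$, the set $C_e$ of edges of $C_X$ over $e$ is a copy of $E_b$. So it is divided into classes of $Q$.

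Consider a finite graph $\Gamma\to X$ without isolated vertices. Suppose that for each $e$ and each $p\in C_e$ we are given a set $S_p$ of $d\ge1$ edges of $\Gamma$ over $e$. We use the following terms.
\begin{itemize}
\item An edge of $\Gamma$ \textbf{meets} $A\subseteq C_e$ if it lies in $S_p$ for some $p\in A$. The number of edges that meet both $A$ and $C_e\setminus A$ is $k(A)$.
\item An edge is \textbf{mixed} if it meets more than one class of $Q$. So for a class $y\subseteq C_e$, the number $k(y)$ counts the mixed edges that meet $y$.
\item The \textbf{components} of $C_e$ are the classes of the equivalence relation generated by $Q$ and by the pairs $p,q$ with $S_p\cap S_q\neq\emptyset$.
\end{itemize}

\begin{definition}
These data form a \textbf{diagram of degree $d$ over $Q$} if:
\begin{enumerate}
\item[(D1)] every edge of $\Gamma$ lies in at least two of the sets $S_p$;
\item[(D2)] the edges in each $S_p$ have distinct sources and distinct targets;
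\item[(D3)] the mixed edges meeting any one component have distinct sources and distinct targets.
\end{enumerate}
A half-edge $\alpha$ of $C_X$ is an edge $p$ with a choice of one end, and $S_\alpha$ is the set of the corresponding ends of the edges in $S_p$. For a vertex $v$ of $C_X$ with half-edges $\alpha,\alpha'$, put $\cut(v)\defeq|S_\alpha\cup S_{\alpha'}|-d$. The \textbf{excess} of the diagram is the integer
\[
j\defeq-\chi(\Gamma)+\sum_v\cut(v)-d .
\]
Let $R(\Gamma)$ be the smallest quotient in which every component lies in one class. Thus $R(\Gamma)\ge Q$.
\end{definition}

For example, a quotient $R$ with no class of size one is a diagram of degree $1$ and excess $\rk R-2$. The next lemma is the combinatorial core of the paper. Only its statement is needed until Section~\ref{section_MEL}, where it is proved.

\begin{lemma}[The Mixed-Edge Lemma]\label{lemma_MEL}
Let $\Gamma$ be a diagram over $Q$ of excess $j$, and let $\rho=\rk R(\Gamma)$.
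\begin{enumerate}
\item $j\ge\max(0,\rho-2)$.
\item If $Q$ is a base quotient and $\rho\ge3$, then $k(y)\le(j-\rho+3)\,L$ for every edge $e$ of $X$ and every class $y\subseteq C_e$ of $Q$.
\end{enumerate}
\end{lemma}

\section{Proof of the Main Result}\label{section_main}

Here is the plan. We write $\EX_w[\chi]$ as a contraction of projections, one for each letter, and expand it into terms. Each term is $O(n^{-d-j})$, where $j$ is the excess of a diagram. This gives part (1). For part (2), the terms with few mixed edges add up to the low-level part of $\chi(w_Q)$, for a base quotient $Q$. This part is zero because $w_Q$ is primitive. Every other term has $k(y)\ge2d/L$ somewhere, and the Mixed-Edge Lemma turns this into an excess of order $d/L^2$.

Conjugating $w$ does not change $\EX_w[\chi]$, so we keep the assumptions of Section~\ref{section_diagrams}. Fix a base quotient $Q$.

\subsection*{The expectation as a contraction}

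Define a linear functional $Z$ on $\operatorname{End}(M)^{\otimes L}=\bigotimes_b\operatorname{End}(M^{\otimes E_b})$ by
\[
Z(Y_1\otimes\dots\otimes Y_L)\defeq\tr\big(P_\chi Y_1'\cdots Y_L'\big),
\]
where $Y_p'=Y_p$ if $\varepsilon_p=1$, and $Y_p'$ is the transpose of $Y_p$ otherwise. Since $\varrho$ is real orthogonal,
\begin{equation}\label{eq_Z}
Z\big(P\varrho(g_1)\otimes\dots\otimes P\varrho(g_L)\big)=\chi(g_1^{\varepsilon_1}\cdots g_L^{\varepsilon_L}).
\end{equation}

Let $R\ge Q$ be a quotient and $\kappa\in\{0,1,\dots,\infty\}$. For a class $y$ of $Q$, let $D_y^\kappa$ be the orthogonal projection of $M^{\otimes y}$ onto $(M^{\otimes y})_{\le\kappa}$, with $D_y^\infty=1$. For a letter $b$, write $\bP=P^{\otimes E_b}$ and put
\[
T^\kappa_{R,b}\defeq\bP\cdot\bigotimes_{y}D^\kappa_y\cdot\bigotimes_{z}\int_{G_n}\varrho(g)^{\otimes z}\,dg,
\qquad
\Phi^\kappa(R)\defeq Z\Big(\bigotimes_bT^\kappa_{R,b}\Big).
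\]
Here $y$ and $z$ run over the classes of $Q$ and of $R$ in $E_b$. The three factors of $T^\kappa_{R,b}$ are commuting orthogonal projections. By \eqref{eq_Z},
\begin{equation}\label{eq_Phi}
\Phi^\infty(R)=\EX_{w_R}[\chi].
\end{equation}

\begin{proposition}\label{prop_vanish}
If $\pi(w)\ge3$ and $\kappa<2d/L$, then $\Phi^\kappa(R)=0$ for every $R\ge Q$.
\end{proposition}

\begin{proof}
For $g\in G_n$, the formula for isotypic projections gives
\[
\varrho(g)^{\otimes y}D^\kappa_y=\int\psi_y(h)\,\varrho(h)^{\otimes y}\,dh,\qquad
\psi_y(h)=\sum_\theta\theta(1)\,\overline{\theta(g^{-1}h)},
\]
where $\theta$ runs over the irreducible characters occurring in $(M^{\otimes y})_{\le\kappa}$. So $\psi_y$ is a sum of matrix coefficients of level at most $\kappa$. By \eqref{eq_Z}, $\Phi^\kappa(R)$ is an average of integrals
\[
\int\chi\big(h(w_Q)\big)\prod_y\psi_y\big(h(y)\big)\,dh
\]
over $h\in\operatorname{Hom}(F(Q),G_n)$. The Haar measure on this space does not depend on the basis of $F(Q)$.

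As $\pi(w)\ge3$, the word $w_Q$ is primitive. Take the basis of Lemma~\ref{lemma_basis}, and fix the images of all its elements except $w'$. As a function of $h(w')$, the product of the $\psi_y$ is a sum of matrix coefficients of tensor products of at most $L/2$ representations of level at most $\kappa$. These tensor products have level at most $\kappa L/2<d$. By Lemma~\ref{lemma_level} and Schur orthogonality, the integral over $h(w')$ is zero.
\end{proof}

\subsection*{Expanding the projections}

We have $M^{\otimes E_b}=V^{\otimes(E_b\times[d])}$, and we call $(p,i)$ a \textbf{slot} at the position $p$. Let $\sigma$ be a partition of $E_b\times[d]$.
\begin{itemize}
\item It is \textbf{admissible} if every block has at least two slots, all at different positions.
\item It is \textbf{$R$-compatible} if the positions of each block lie in one class of $R$.
\item A block is \textbf{mixed} if its positions do not lie in one class of $Q$. For a class $y$ of $Q$, let $k_y(\sigma)$ be the number of mixed blocks with a position in $y$.
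\item The \textbf{components} of $\sigma$ are the classes of the equivalence relation on $E_b$ generated by $Q$ and the blocks.
\item A coloring \textbf{fits} $\sigma$ if it is constant on each block, and distinct mixed blocks in the same component have distinct colors.
\end{itemize}
Put $U_\sigma\defeq\big(\sum_{I\text{ fits }\sigma}e_I\big)\otimes W_\sigma$, and let $\Pi_\sigma$ be the orthogonal projection onto $U_\sigma$. Using $U_\sigma$ rather than $U_\sigma^0$ is what will give (D3). Let $\mathcal F^\kappa_{R,b}$ be the set of admissible $R$-compatible $\sigma$ with $k_y(\sigma)\le\kappa$ for all $y$.

\begin{lemma}\label{lemma_image}
The image of $T^\kappa_{R,b}$ is the sum of the spaces $\bP U_\sigma$ over $\sigma\in\mathcal F^\kappa_{R,b}$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be defined like $\mathcal F^\kappa_{R,b}$, but without admissibility. Let $U$ be the image of the product of the last two factors of $T^\kappa_{R,b}$. We claim that $U=\sum_{\sigma\in\mathcal G}U^0_\sigma$.

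Let $\sigma\in\mathcal G$. The vectors of $U^0_\sigma$ are fixed by the averaging factor, since $\sigma$ is $R$-compatible. Expanding over the colors of the mixed blocks and using Lemma~\ref{lemma_span}(2), we see that every $D_y^\kappa$ fixes them too.

Conversely, by the same lemma the image of $\bigotimes_yD^\kappa_y$ is spanned by tensors $v\otimes u$. Here $v$ is a pure tensor supported on one coloring, which uses at most $\kappa$ colors in each class of $Q$, and $u\in U^0_\tau$ for some $\tau$ without mixed blocks. Averaging leaves $u$ unchanged. By Lemma~\ref{lemma_span}(1), applied in each class of $R$, it sends $v$ into a sum of spaces $U^0_{\tau'}$. Each $\tau'$ is $R$-compatible and has at most $\kappa$ blocks meeting any class of $Q$. This proves the claim.

Merging mixed blocks within a component changes neither the components nor the other blocks, and it preserves $\mathcal G$. A coloring that is constant on the blocks of $\sigma$ fits exactly one partition obtained from $\sigma$ by such merges. By induction on the number of blocks, $U=\sum_{\sigma\in\mathcal G}U_\sigma$.

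It remains to check that $\bP U_\sigma=0$ when $\sigma$ is not admissible. If a block has two slots at $p$, then all fitting colorings are non-injective at $p$. If a slot at $p$ is a block by itself, then its color is unconstrained, so the vectors of $U_\sigma$ are invariant in that slot. In both cases the factor at $p$ lies in $M_{\le d-1}$.
\end{proof}

\begin{lemma}\label{lemma_frame}
The operator $A=\sum_{\sigma\in\mathcal F^\kappa_{R,b}}\bP\Pi_\sigma\bP$ satisfies $\|A-T^\kappa_{R,b}\|=O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\sigma$ be admissible and let $u\in U_\sigma$ be a unit vector. Let $u'$ be its part on the colorings with kernel exactly $\sigma$, so that $\|u-u'\|=O(n^{-1/2})$. Fix a position $p$, and expand $u'$ in the standard basis of the other factors. Every slot at $p$ shares its block with a slot elsewhere, so each coefficient is a vector of $M$ supported on one injective coloring. Applying Lemma~\ref{lemma_entries}(2) at each $p$ gives $\|\bP u-u'\|=O(n^{-1/2})$.

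The vectors $u'$ for different $\sigma$ are orthogonal. So the map $J\colon(u_\sigma)\mapsto\sum\bP u_\sigma$, defined on the orthogonal direct sum of the $U_\sigma$, satisfies $J^*J=1+O(n^{-1/2})$. Hence the non-zero eigenvalues of $A=JJ^*$ are $1+O(n^{-1/2})$. By Lemma~\ref{lemma_image}, $A$ and $T^\kappa_{R,b}$ have the same image.
\end{proof}

Fix a large integer $K$. With $T=T^\kappa_{R,b}$ we have $A=TAT$, so
\[
T=1-(1-A)^K+(T-A)^K=\sum_{\ell=1}^K(-1)^{\ell-1}\binom K\ell A^\ell+O(n^{-K/2}).
\]
A \textbf{term} $\bs$ assigns to every letter $b$ a sequence $\sigma_{b,1},\dots,\sigma_{b,\ell_b}$ of admissible partitions, with $1\le\ell_b\le K$. Its value is
\[
\val(\bs)\defeq\prod_b(-1)^{\ell_b-1}\binom K{\ell_b}\cdot
Z\Big(\bigotimes_b\bP\Pi_{\sigma_{b,1}}\bP\cdots\bP\Pi_{\sigma_{b,\ell_b}}\bP\Big).
\]
The value depends on neither $R$ nor $\kappa$, and the number of terms does not depend on $n$. The norm of $Z$ is $O(n^{c})$ for some $c$ independent of $K$. Therefore
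\begin{equation}\label{eq_expansion}
\Phi^\kappa(R)=\sum_{\bs:\ \text{all }\sigma_{b,i}\in\mathcal F^\kappa_{R,b}}\val(\bs)+O(n^{c-K/2}).
\end{equation}
Let $R(\bs)$ be the smallest quotient $R\ge Q$ with which all the partitions of $\bs$ are compatible. Let $k(\bs)$ be the largest of the numbers $k_y(\sigma_{b,i})$.

\begin{proposition}\label{prop_term}
If $\val(\bs)$ is not eventually zero, then $\val(\bs)=O(n^{-d-j})$, where $j$ is the excess of a diagram $\Gamma$ of degree $d$ over $Q$ with $R(\Gamma)=R(\bs)$ and with $k(y)=k(\bs)$ for some class $y$ in some $C_e$.
\end{proposition}

\begin{proof}
Subdivide the petal $b$ into $\ell_b$ edges to get $X$. Each edge $e$ of $X$ then carries a partition $\sigma_e$ of $C_e\times[d]$. In the contraction defining $\val(\bs)$, one vertex of $C_X$ carries $P_\chi$, and all the others carry $P$.

Expand the contraction into matrix blocks. A summand chooses, for each $e$, two colorings that fit $\sigma_e$: the row index of $\Pi_{\sigma_e}$, at the source of $e$, and its column index, at the target. These choices define a graph $\Gamma\to X$. Its edges over $e$ are the blocks of $\sigma_e$, its vertices over $x$ are the colors used at $x$, and each block runs from its row color to its column color. Let $S_p$ be the set of blocks with a slot at $p$.

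Admissibility gives $|S_p|=d$ and (D1), and fitting gives (D3). By Lemma~\ref{lemma_entries}(1), the summand is zero unless (D2) holds. In that case each vertex $v$ of $C_X$ contributes a block of norm $O(n^{-\cut(v)})$. Each $\Pi_{\sigma_e}$ contributes a block of norm $O(n^{-|\sigma_e|})$, as $\Theta(n^{|\sigma_e|})$ colorings fit $\sigma_e$. All these blocks have bounded size.

Boundedly many diagrams occur, and each arises from $O(n^{|V(\Gamma)|})$ summands. So each diagram contributes $O(n^{\chi(\Gamma)-\sum\cut(v)})=O(n^{-d-j})$. Its components and mixed edges are those of the partitions $\sigma_e$. Take a diagram of least excess.
\end{proof}

\subsection*{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Choose $K$ so large that the error in \eqref{eq_expansion} is below the claimed bound.

(1) Apply \eqref{eq_Phi} and \eqref{eq_expansion} to the largest quotient, with $\kappa=\infty$. By Proposition~\ref{prop_term} and Lemma~\ref{lemma_MEL}(1), every term is $O(n^{-d})$.

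(2) For $R\ge Q$, let $\Psi(R)$ be the sum of $\val(\bs)$ over the terms with $R(\bs)=R$ and $k(\bs)\ge2d/L$. Let $\kappa$ be the largest integer below $2d/L$. Subtract the expansion of $\Phi^\kappa(R)$ from that of $\Phi^\infty(R)$. By Proposition~\ref{prop_vanish},
\begin{equation}\label{eq_Psi}
\EX_{w_R}[\chi]=\sum_{Q\le R'\le R}\Psi(R')+O(n^{c-K/2}).
\end{equation}

Suppose that $w_R$ is primitive. Then the left side of \eqref{eq_Psi} is zero, and by Fact~\ref{fact_quotients}(1) the same holds for every $R'$ between $Q$ and $R$. By induction on $R$, we get $\Psi(R)=O(n^{c-K/2})$.

Suppose that $w_R$ is not primitive. Then $\rho=\rk R\ge\pi(w)\ge3$. For each term of $\Psi(R)$, apply Lemma~\ref{lemma_MEL}(2) to the diagram of Proposition~\ref{prop_term}. This gives $2d/L\le(j-\rho+3)L$. Since $j$ is an integer,
\[
j\ge\pi(w)-3+\lceil2d/L^2\rceil .
\]

So every $\Psi(R)$ satisfies the claimed bound. Now apply \eqref{eq_Psi} to the largest quotient.
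\end{proof}

\section{Sharpness of the Exponent}\label{section_sharp}

\begin{definition}
Let $z$ be a cyclically reduced word. A \textbf{balanced graph of size $m$} for $z$ is a finite folded graph with $2m$ distinct marked vertices, $m$ positive and $m$ negative, with the following properties. The word $z$ reads a closed path at each marked vertex. These paths cover the graph. Their signed sum is zero as a $1$-chain modulo $3$.
\end{definition}

\begin{lemma}\label{lemma_lower}
If $z$ has a balanced graph $\Xi$ of size $m$, then some stable irreducible character $\chi$ of $C_3\wr S_n$ of degree $2m$ satisfies $\EX_z[\chi]=\Omega(n^{\chi(\Xi)})$.
\end{lemma}

\begin{proof}
Assign the partition $(m)$ to both non-trivial characters of $C_3$. View $g\in C_3\wr S_n$ as a monomial matrix, with non-zero entry $g_i$ in row $i$. Then
\[
\chi(g)=\sum_{(I^+,I^-)}\ \prod_{i\in I^+}g_i\prod_{i\in I^-}\overline{g_i},
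\]
summed over the pairs of disjoint $m$-sets invariant under the underlying permutation.

A random substitution in the letters is a random $n$-sheeted cover of the bouquet, with independent uniform elements of $C_3$ on its edges. Given the cover, a summand has expectation $1$ if the signed sum of its $z$-paths vanishes modulo $3$, and $0$ otherwise. Each embedding of $\Xi$ in the cover gives a summand of the first kind, and at most $(m!)^2$ embeddings give the same one. The expected number of embeddings is $(1+o(1))\,n^{\chi(\Xi)}$.
\end{proof}

Let $z$ be cyclically reduced, let $a,c$ be two new letters, and let $N\ge6$ be divisible by $3$. Define
\begin{equation}\label{eq_word}
u\defeq c^Na^Nz,\qquad v\defeq ucu^{-1},\qquad w\defeq a^Nv\,a^{N+1}v .
\end{equation}
The word $w$ is cyclically reduced, of odd length $10N+4|z|+3$. Its exponent sums in $a$ and $c$ are $2N+1$ and $2$, so it is a non-power.

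\begin{lemma}\label{lemma_gadget}
Suppose that $z$ is a single letter. There is a finite connected folded graph $\Gamma_0$ with $-\chi(\Gamma_0)\le2N^2+5$ and the following property. It has $N^2$ positive and $N^2$ negative vertices, all distinct, at which $w$ reads closed paths. The signed sum of these paths is $Z_2-Z_1-Z_1'$ modulo $3$, where $Z_2$ is a $z$-cycle of length two and $Z_1,Z_1'$ are $z$-loops, on four distinct vertices.
\end{lemma}

\begin{proof}
Put $q=2N+1$ and $D=Nq$. We first build an infinite graph $\Delta$. Take vertices $o_i,o_i'$ for $i\in\Z$, with $a$-edges $o_i\to o_{i-2}$ and $c$-edges $o'_i\to o'_{i+q}$. Put
\[
A_1=o_0,\qquad A_2=o_{-2N},\qquad A_3=o_{D-2N},\qquad A_4=o_D,
\]
and define $A_1',\dots,A_4'$ in the same way from the $o_i'$. For every other index $i$, add a new path spelling $u$ from $o_i$ to $o_i'$. Identify $A_2$ with $A_1'$ and $A_3$ with $A_2'$. Add $c$-loops at $A_1,A_4$, and $a$-loops at $A_3',A_4'$. Add $z$-loops $Z_1,Z_1'$ at $A_1',A_3'$, and a $z$-cycle $Z_2$ of length two through $A_2',A_4'$. The graph $\Delta$ is folded.

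Let $\alpha_1\colon A_1\to A_2$ and $\alpha_4\colon A_4\to A_3$ be the paths spelling $a^N$. Let $\gamma_1\colon A_1'\to A_4'$ and $\gamma_2\colon A_2'\to A_3'$ be the paths spelling $c^N$. Then $u$ reads a path $u_i$ from $A_i$ to $A_i'$, as follows:
\begin{center}
\begin{tabular}{||c|c|c|c||}
\hline
 & $c^N$ & $a^N$ & $z$\\ \hline\hline
$u_1$ & loop at $A_1$ & $\alpha_1$ & $Z_1$\\
$u_2$ & $\gamma_1$ & loop at $A_4'$ & $A_4'\to A_2'$\\
$u_3$ & $\gamma_2$ & loop at $A_3'$ & $Z_1'$\\
$u_4$ & loop at $A_4$ & $\alpha_4$ & $A_2'\to A_4'$\\ \hline
\end{tabular}
\end{center}
The union $\Theta$ of these four paths is connected and consists of $12$ arcs joining $6$ vertices, so it has rank $7$. The commutator $g=a^Nv^Na^{-N}v^{-N}$ reads a closed path in $\Theta$ at $A_1$. Since $3$ divides $N$, its chain is
\begin{equation}\label{eq_chain}
\alpha_1+(u_2+\gamma_2-u_3)-\alpha_4-(u_1+\gamma_1-u_4)\equiv Z_2-Z_1-Z_1'\pmod 3 .
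\end{equation}

Put $t=a^Nv$ and $w_i=t^iwt^{-i}$. In $\Delta$, the word $t$ leads from $o_i$ to $o_{i+1}$, and $w=tat$ is closed at every $o_i$. From $a^{-1}=w_1^{-1}t^2$ we get $v=a^{-N}t=w_1^{-1}w_3^{-1}\cdots w_{2N-1}^{-1}\,t^q$. Hence $v^N=y\,t^D$, where $y$ is the ordered product of the $w_i^{-1}$ over
\[
I=\{\ell q+2\ell'-1:\ 0\le\ell<N,\ 1\le\ell'\le N\}.
\]
Since $a^N=tv^{-1}$, we obtain
\begin{equation}\label{eq_commutator}
g=tv^Nt^{-1}v^{-N}=(tyt^{-1})\,y^{-1}.
\end{equation}
The sets $I$ and $I+1$ are disjoint and have size $N^2$. So \eqref{eq_commutator} writes $g$ as a product of the $w_i^{-1}$ for $i\in I+1$ and the $w_i$ for $i\in I$, each used once.

Let $\Lambda$ be generated by $\pi_1(\Theta,A_1)$ and these $2N^2$ elements. By \eqref{eq_commutator} one generator is redundant, so $\rk\Lambda\le2N^2+6$. Let $\Gamma_0$ be the core of the Schreier graph of $\Lambda$. As $\Lambda\le\pi_1(\Delta,o_0)$, the vertices $\Lambda t^i$ are distinct and $\Theta$ embeds in $\Gamma_0$. Mark $\Lambda t^i$ as positive for $i\in I$ and negative for $i\in I+1$. By \eqref{eq_commutator}, the signed sum of their $w$-paths is the chain of $g$, which is given by \eqref{eq_chain}.
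\end{proof}

\begin{proposition}\label{prop_step}
Let $z\in F_k$ be cyclically reduced of odd length, with $\pi(z)=k$. Suppose that $z$ has a balanced graph $\Xi$ of size $m\ge1$ with $-\chi(\Xi)\le3m$. Let $w\in F_{k+2}$ be as in \eqref{eq_word}. Then:
\begin{enumerate}
\item $w$ has a balanced graph $\Xi'$ of size $m'=2mN^2$ with $-\chi(\Xi')\le2m'\big(1+\frac{11}{2N^2}\big)\le3m'$;
\item $\pi(w)=k+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\tilde\Xi$ be the double cover of $\Xi$ in which every edge changes sheets. As $|z|$ is odd, $z$ exchanges the two lifts of each marked vertex. Start with $\tilde\Xi$ and two copies of $\Xi$.

For each marked vertex $x$ of $\Xi$, add a copy of $\Gamma_0$, with its signs multiplied by the sign of $x$. Delete the four edges of $Z_2,Z_1,Z_1'$, and replace every other $z$-edge by a path spelling $z$. Identify the vertices of $Z_2$ with the two lifts of $x$, and the vertices of $Z_1,Z_1'$ with the two copies of $x$.

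The resulting graph is folded, because in $\Gamma_0$ those four vertices keep only $a$-edges and $c$-edges. Each deleted edge has been replaced by a path spelling $z$, so the marked $w$-paths are still closed. Their signed sum vanishes modulo $3$, by Lemma~\ref{lemma_gadget} and because the signed sums in $\Xi$ and $\tilde\Xi$ vanish. We deleted $8m$ edges and made $8m$ identifications, so minus the Euler characteristic is at most
\[
2m(2N^2+5)+4\cdot3m=2m'+22m .
\]
No component is a tree, so passing to a subgraph does not decrease the Euler characteristic. Let $\Xi'$ be the union of the marked paths.

(2) By (1) and Lemma~\ref{lemma_lower}, $w$ is not primitive, so $\pi(w)\le k+2$.

An $a$-loop and a $c$-loop, joined by a path spelling $u$, form a flat $Q$ of $w$. Let $J$ be a quotient of rank $\pi(w)$ with $w_J$ non-primitive. It is a diagram of degree $1$ over $Q$, with excess $\pi(w)-2$. By Lemma~\ref{lemma_MEL}(1), the smallest quotient $R$ above $J$ and $Q$ has $\rk R\le\pi(w)$. By Fact~\ref{fact_quotients}(1), $w_R$ is not primitive.

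Let $a,c,u_R,z_R\in F(R)$ be the images of the two loops of $Q$, of the path $u$, and of its subpath $z$. Suppose that $z_R$ is primitive in the free group on its own edges. The rest of $u_R$ uses other labels, so $\{a,c,u_R\}$ is part of a basis of $F(R)$. Then so is $\{a,v_R\}$, where $v_R=u_Rcu_R^{-1}$, and so is $\{a,t_R\}$, where $t_R=a^Nv_R$. This makes $w_R=t_Rat_R$ primitive, a contradiction.

A path with distinct endpoints is primitive in the free group on its edges. Indeed, it is the product of a closed path and a non-empty simple path in a spanning tree, so some tree edge occurs exactly once in the basis given by that tree. Hence $z_R$ is closed, and $z$ is non-primitive in the fundamental group of the subgraph covered by $z_R$. This subgraph has rank at least $\pi(z)=k$. The graph $R$ also contains the loops $a$ and $c$, so $\pi(w)\ge\rk R\ge k+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
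The words $b_1^3\in F_1$ and $b_1^3b_2^6\in F_2$ satisfy the hypotheses of Proposition~\ref{prop_step}, with $m=1$ and $\Xi$ two copies of the bouquet. The word produced by the proposition satisfies them again. So for every $k\ge3$ some $z\in F_{k-2}$ satisfies them. Fix $z$ and let $N$ grow. Then $\pi(w)=k$, and Lemma~\ref{lemma_lower} gives a character with
\[
\EX_w[\chi]=\Omega\big(\dim(\chi)^{-1-11/(2N^2)}\big).
\]
Since $|w|/N\to10$, we have $11/(2N^2)\le600/|w|^2$ for large $N$.
\end{proof}

\section{Proof of the Mixed-Edge Lemma}\label{section_MEL}

We use one result of Louder and Wilton.

\begin{theorem}[{\cite[Lemma 16 of the arXiv version]{LW17}}]\label{thm_stacking}
An immersed loop in a finite graph $X$ that is not a proper power lifts to an embedding of the circle in $X\times\mathbb R$.
\end{theorem}

Such a lift is called a \textbf{stacking}. Applied to $C_X\to X$, it gives a total order on each $C_e$, and on the vertices of $C_X$ over each vertex of $X$, which the source and target maps preserve. Reversing all the orders gives another stacking.

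\begin{proof}[Proof of Lemma~\ref{lemma_MEL}]
The idea is to forget gradually the identifications of positions that are made by few edges of $\Gamma$, and to follow the rank of the quotient that remains.

\medskip\noindent\textbf{Step 0: Reinforcing the classes.}
Fix an integer $N>(|j|+1)L+2$. If $Q$ is a flat, add to $\Gamma$ $N$ disjoint copies of the subdivided graph $Q$, and add to each $S_p$ the $N$ copies of the image of $p$. The result is a diagram. Both $-\chi(\Gamma)$ and the degree grow by $N$, so the excess is unchanged. The components and the mixed edges are unchanged too. From now on $d$ is the new degree. If $Q$ is trivial, we add nothing. In either case, two distinct elements of a class share at least $N$ edges, and so at least $N$ sources and $N$ targets.

\medskip\noindent\textbf{Step 1: Truncation.}
For a vertex $x$ of $X$, let $C_x$ be the set of half-edges of $C_X$ at the vertices over $x$. An end of $e$ at $x$ gives an injection $\iota\colon C_e\to C_x$. For a subset $A$ of some $C_e$ or $C_x$, and for $0\le s<N$, put
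\[
h(A)\defeq\Big|\bigcup_{p\in A}S_p\Big|,\qquad
h_s(A)\defeq\min_{\mathcal P}\sum_{B\in\mathcal P}\big(h(B)-s\big),
\]
where $\mathcal P$ runs over the partitions of $A$. A minimizing partition is \textbf{optimal}. The function $h$ is submodular, $h_0=h$, $h_s(\emptyset)=0$, and $h_s$ equals $d-s$ on singletons.

Let $\iota$ be an injection as above, or the identity map of some $C_e$ or $C_x$. We claim that for $A$ in its domain and $A'$ in its codomain,
\begin{equation}\label{eq_submodular}
h_s(A)+h_s(A')\ge h_s(A\cap\iota^{-1}A')+h_s(\iota A\cup A').
\end{equation}
By continuity we may assume $s>0$. Take optimal partitions $\mathcal P$ of $A$ and $\mathcal P'$ of $A'$. Start with $\mathcal J=\mathcal P'$ and $\mathcal R=\emptyset$, and treat the blocks $B\in\mathcal P$ one at a time. Let $J_1,\dots,J_m$ be the blocks of $\mathcal J$ that intersect $\iota B$. Replace them by the single block $J=\iota B\cup\bigcup J_i$, and add the sets $B_i=B\cap\iota^{-1}J_i$ to $\mathcal R$. At the end, $\mathcal R$ partitions $A\cap\iota^{-1}A'$ and $\mathcal J$ partitions $\iota A\cup A'$. Each move trades $m+1$ sets for $m+1$ sets, so it suffices to prove
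\[
h(B)+\sum_ih(J_i)\ge\sum_ih(B_i)+h(J).
\]
With $\iota B$ and $\iota B_i$ in place of $B$ and $B_i$, this is submodularity applied $m$ times. So it remains to show that $\delta(B)\ge\sum_i\delta(B_i)$, where $\delta(B)=h(B)-h(\iota B)$. This is trivial if $\iota$ is the identity.

Otherwise we make two observations. First, $B$ lies in one component, since splitting it along components would improve $\mathcal P$. Second, no class of $Q$ intersects two of the $B_i$. Indeed, $\iota B_i\subseteq A'$, and two elements of $A'$ that share $N>s$ vertices lie in one block of $\mathcal P'$, or merging their blocks would improve $\mathcal P'$.

Now $\delta(B)=\sum_u\max(n_u(B)-1,0)$, where $n_u(B)$ counts the edges that meet $B$ and have the vertex $u$ at the relevant end. By the first observation and (D3), at most one of these edges is mixed. Single out one of them, choosing the mixed one if there is one. By the second observation, each of the other $n_u(B)-1$ edges meets at most one $B_i$. Hence $\sum_i\max(n_u(B_i)-1,0)\le\max(n_u(B)-1,0)$, and \eqref{eq_submodular} follows.

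Each $h_s(A)$ is continuous and piecewise linear in $s$. Call $s\in(0,N)$ \textbf{regular} if it is a breakpoint of none of these finitely many functions. For regular $s$, all optimal partitions of $A$ have the same number of blocks, namely minus the slope of $h_s(A)$. If $\iota A\subseteq A'$, then \eqref{eq_submodular} is an equality, so the partition $\mathcal J$ above is optimal for $A'$. It is a coarsening of $\mathcal P'$, so for regular $s$ it equals $\mathcal P'$. We conclude:
\begin{quote}
$(*)$ For regular $s$, optimal partitions are unique. If $\iota A\subseteq A'$, then $\iota$ maps each optimal block of $A$ into an optimal block of $A'$.
\end{quote}
In particular, the optimal partitions are constant between consecutive breakpoints.

\medskip\noindent\textbf{Step 2: The quotients $R_s$.}
For a vertex $v$ of $C_X$, let $H_v$ be its pair of half-edges. Put
\[
f(s)\defeq\sum_eh_s(C_e)-\sum_xh_s(C_x)+\sum_v\big(h_s(H_v)-(d-s)\big),
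\]
so that $f(0)=d+j$. For regular $s$, let $R_s$ be the smallest quotient in which every optimal block of every $C_e$ lies in one class. We claim that
\begin{equation}\label{eq_slope}
f'(s)\le1-\rk R_s .
\end{equation}
By $(*)$, the optimal blocks of the $C_e$ and of the $C_x$ are the edges and vertices of a graph $\Delta$ over $X$. We have $f'(s)=\chi(\Delta)-\nu$, where $\nu$ counts the $v$ for which the optimal partition of $H_v$ has two blocks. For every other $v$, by $(*)$, both half-edges lie in one vertex of $\Delta$. So at most $\nu$ identifications of vertices turn $\Delta$ into a graph $\Delta'$ onto which $C_X$ maps, and $\chi(\Delta')\ge f'(s)$.

Glue the edges of $C_X$ that lie in a common optimal block. The result has the same edges as $\Delta'$ and at least as many vertices. Folding it over $X$ does not decrease the Euler characteristic. The folded graph has no leaves, so each vertex over a subdivision point has one incoming and one outgoing edge. It is therefore a subdivision of $R_s$, which proves \eqref{eq_slope}.

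By Step 0, optimal blocks of $C_e$ are unions of classes of $Q$, so $R_s\ge Q$. For $0<s<1$, merging two blocks that meet a common edge lowers the sum, so the optimal blocks are the components. Thus $R_s=R(\Gamma)$ for these $s$.

\medskip\noindent\textbf{Step 3: The stacking.}
Fix a stacking and $0\le s<N$. For $p\in C_e$, put
\[
\beta_p\defeq h_s(\{q\in C_e:q\ge p\})-h_s(\{q\in C_e:q>p\}).
\]
For a vertex $v$ of $C_X$, let $A_v$ be the set of half-edges at the vertices above $v$, and put
\[
\beta_v\defeq h_s(A_v\cup H_v)-h_s(A_v)-h_s(H_v)+(d-s).
\]
By telescoping, $f(s)=\sum_p\beta_p-\sum_v\beta_v$.

Let $\alpha\in H_v$ be a half-edge of $p$. Apply \eqref{eq_submodular} first to $H_v$ and $A_v\cup\{\alpha\}$, and then to $\{q\ge p\}$ and $A_v$. This gives
\[
\beta_v\le h_s(A_v\cup\{\alpha\})-h_s(A_v)\le\beta_p .
\]
If $p,p'$ are the two edges at $v$, it follows that $\frac12(\beta_p+\beta_{p'})-\beta_v\ge\frac12|\beta_p-\beta_{p'}|$. Summing around the cycle $C_X$ gives $f(s)\ge\max_p\beta_p-\min_p\beta_p$. The top element of any $C_e$ has $\beta_p=d-s$. Hence
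\begin{equation}\label{eq_stack}
f(s)\ge d-s-\beta_p\qquad\text{for every edge }p\text{ of }C_X.
\end{equation}
At $s=0$, the bottom element of any $C_e$ has $\beta_p=0$, by (D1). So $j\ge0$. It remains to treat the case $\rho\ge3$, which we now assume.

\medskip\noindent\textbf{Step 4: The threshold.}
Let $t$ be the largest number in $[0,N-1]$ such that $\rk R_s\ge3$ for all regular $s<t$. By Step 2, $t\ge1$. Put $j'=\max(0,j-\rho+3)$. Integrating \eqref{eq_slope} gives
\[
f(t)\le d+j-(\rho-1)-2(t-1)\le d+j'-2t .
\]
So, by \eqref{eq_stack}, at $s=t$ we have
\begin{equation}\label{eq_beta}
\beta_p\ge t-j'
\end{equation}
for every $p$, both for the stacking and for its reverse.

\medskip\noindent\textbf{Step 5: Counting from both sides.}
We claim that every non-empty $A\subseteq C_e$ satisfies
\begin{equation}\label{eq_updown}
k(A)\ge2t-j'|A| .
\end{equation}
For $p\in A$, let $A_{>p}$ and $A_{\ge p}$ be the corresponding upper parts of $A$. Define $x_p$ and $u_p$ by
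\[
x_p=h(A_{\ge p})-h(A_{>p}),\qquad x_p+u_p=h_t(A_{\ge p})-h_t(A_{>p}).
\]
Define $x'_p,u'_p$ in the same way for the reversed order. By \eqref{eq_submodular} and \eqref{eq_beta},
\begin{equation}\label{eq_first}
x_p+u_p\ge t-j'.
\end{equation}
Next, remove $p$ from an optimal partition of $A_{\ge p}$. If $\{p\}$ is a block, the sum drops by $d-t$. Otherwise it drops by at least $x_p$, by submodularity of $h$. Thus
\begin{equation}\label{eq_second}
u_p\ge0\qquad\text{or}\qquad x_p+u_p\ge d-t .
\end{equation}
Both \eqref{eq_first} and \eqref{eq_second} also hold for $x_p',u_p'$.

Let $m_p$ be the number of edges in $S_p$ that do not meet $A\setminus\{p\}$. Only these edges are counted by both $x_p$ and $x_p'$, so $x_p+x_p'\le d+m_p$. If one of $u_p,u_p'$ is negative, use \eqref{eq_second} for it and \eqref{eq_first} for the other. This gives
\[
u_p+u_p'\ge d-j'-x_p-x_p'\ge-j'-m_p .
\]
If neither is negative, then $u_p+u'_p\ge-j'-m_p$ holds trivially. Summing over $p\in A$,
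\[
-j'|A|-\sum_pm_p\le\sum_p(u_p+u_p')=2\big(h_t(A)-h(A)\big)\le-2t .
\]
By (D1), every edge counted by some $m_p$ meets $C_e\setminus A$. So $\sum_pm_p\le k(A)$, and \eqref{eq_updown} follows.

\medskip\noindent\textbf{Step 6: Conclusion.}
Taking $A=C_e$ in \eqref{eq_updown} gives $2t\le j'L$. Hence $j'=j-\rho+3\ge1$, which completes part (1).

The same inequality gives $t<N-1$. So $\rk R_s\le2$ for all $s$ slightly larger than $t$. Let $\mathcal P$ be the optimal partition of $C_e$ for these $s$. By continuity it is optimal at $t$ too, so
\[
\sum_{A\in\mathcal P}h(A)-h(C_e)\le t\,(|\mathcal P|-1).
\]
An edge that meets $i\ge2$ blocks contributes $i-1$ to the left side and $i$ to $\sum_Ak(A)$. Therefore $\sum_{A\in\mathcal P}k(A)\le2t(|\mathcal P|-1)$. Subtracting \eqref{eq_updown} for all the blocks but one, we obtain
\begin{equation}\label{eq_blocks}
k(A)\le j'L\qquad\text{for every }A\in\mathcal P .
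\end{equation}

Now let $Q$ be a base quotient. If $Q$ is a maximal flat, then $R_s\ge Q$ has rank at most $2$ and no class of size one. So $R_s$ is a flat, and $R_s=Q$. The blocks of $\mathcal P$ are then the classes of $Q$, and \eqref{eq_blocks} is part (2).

If there are no flats, then $Q$ is trivial and $k(y)=d$ for all $e$ and $y$. As $R_s$ is not a flat, it has a class $\{p\}$ of size one, by Fact~\ref{fact_quotients}(3). This class is a block of $\mathcal P$ when $e$ lies in the petal of $p$. So \eqref{eq_blocks} gives $d\le j'L$, which is part (2) again.
\end{proof}

\end{document}
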